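\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Bx}{\mathbf x}
\newcommand{\By}{\mathbf y}
\newcommand{\Bd}{\mathbf d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\vs}{\varsigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
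\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Sharp plasmon resonance of a nanorod]{The sharp law of plasmon resonance for a two-dimensional nanorod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A thin rod of negative permittivity can strongly amplify an incident wave. We consider transverse electromagnetic scattering by a 2D nanorod of half-thickness $\delta$, at a bounded frequency $\omega$ and with loss parameter $\rho$. Deng, Liu and Zheng gave the sufficient condition $\omega\delta/|\rho|\to\infty$ for resonance, under quasi-static and spectral hypotheses. We prove, without those hypotheses, that resonance can be induced if and only if $\omega/(\delta|\rho|)\to\infty$, and we determine the exact order of the largest amplification for $|\rho|\ge\omega^2\delta^3$. Away from a discrete set of permittivities we obtain a two-sided estimate valid down to zero loss, a Fabry--P\'erot rule for the resonances, and the precise range of losses for which the thin-rod formula for the scattered field holds.
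\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setting and main results}

We begin with the scattering problem and the results. The background is discussed afterwards.

Fix $L>0$, regard $I=(-L/2,L/2)$ as a segment of the $x_1$-axis, and let
$D=D_\delta=\{\Bx\in\RR^2:\dist(\Bx,I)<\delta\}$. This is the nanorod of \cite{DLZ}: a rectangle with two half-disks attached. Let $\varepsilon=\varepsilon_c$ in $D$ and $\varepsilon=1$ outside. We study
\begin{equation}\label{helm}
\begin{cases}
\nabla\cdot(\varepsilon^{-1}\nabla u)+\omega^2u=0\quad\text{in }\RR^2,\\
u=u^i+u^s,\qquad u^i=e^{i\omega\Bd\cdot\Bx},\quad \Bd=(d_1,d_2)\in\mathbb S^1,\\
|\Bx|^{1/2}(\partial_{|\Bx|}-i\omega)u^s\to0\quad\text{as }|\Bx|\to\infty .
\end{cases}
\end{equation}
Write $1/\varepsilon_c=\theta+i\rho$ with $\theta\le0$ and $\rho\le0$, where $\theta\notin\{0,-1\}$ if $\rho=0$. Put
\begin{equation}\label{par}
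z=\frac{\varepsilon_c}{\varepsilon_c-1}=\frac1{1-\theta-i\rho},\qquad t=\Re z\in[0,1],\qquad n=1+\frac{t(1-t)}\delta .
\end{equation}
Then $|z|\le1$ and $\Im z=\rho|z|^2$. The number $n$ plays the role of a mode number.

Fix an open disk $B\supset\overline I$ centred at $0$ and an arbitrarily large number $M$. Throughout, $0<\omega\le M$ and $\delta\le\delta_0(L,M,B)$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ do not depend on $\omega,\delta,\varepsilon_c,\Bd$.

In Section 2 we construct, from the shape of the cap alone, a compact set $\Sigma\subset(0,1)$. It contains $1/2$, which corresponds to $\varepsilon_c=-1$, and it can accumulate only at $1/2$. Let
\[
\cT_M=\{t\in[0,1]:\dist(t,\Sigma)\ge1/M\},\qquad G_\omega(\Bx)=-\tfrac i4H_0^{(1)}(\omega|\Bx|).
\]
The first result concerns the field away from the rod.

\begin{thm}\label{T1}
Let $\rho<0$ and $t\in\cT_M\cap[1/M,1-1/M]$. Locally uniformly in $\Bx\in\RR^2\setminus\overline I$,
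\begin{equation}\label{field}
\begin{split}
u^s(\Bx)={}&2i\omega\delta\int_I\big[(1-\varepsilon_c^{-1})d_1\partial_1G_\omega+(\varepsilon_c-1)d_2\partial_2G_\omega\big](x_1-y,x_2)\,e^{i\omega d_1y}\,dy\\
&+O\big(\omega\delta^{3/2}+\omega\delta^3/|\rho|\big).
\end{split}
\end{equation}
Thus the error is $o(\omega\delta)$ if $\delta\to0$ and $|\rho|/\delta^2\to\infty$. This range is sharp. If $\rho=o(\delta^2)$, $\theta_0<0$ and $(1-\theta_0)^{-1}\notin\Sigma$, then for some $\theta=\theta_0+O(\delta)$ and some $\Bd$ the function $u^s/(\omega\delta)$ is unbounded on a fixed compact subset of $\RR^2\setminus\overline I$.
\end{thm}

\begin{rem}
As $\omega\to0$, the integral in \eqref{field} reduces to the two leading terms of \cite[Theorem 1.1]{DLZ}, except that we find the opposite overall sign and a factor $2$ in the $d_2$ term. The formula is now uniform in the frequency and as $\varepsilon_c$ approaches the negative axis.
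\end{rem}

The gradient of a nonzero radiating field is not square integrable at infinity, so we measure resonance in $B$.

\begin{defn}
Let
\[
\cE(\varepsilon_c)=\max_{\Bd}\|\nabla u^s\|_{L^2(B\setminus\overline D)},\qquad
\cE^*=\sup_{\theta\le0}\cE\big((\theta+i\rho)^{-1}\big)\quad(\rho<0).
\]
We say that \emph{plasmon resonance can be induced} along a family of parameters $(\omega,\delta,\rho)$ with $\delta\to0$ if $\cE^*\to\infty$.
\end{defn}

As in \cite[Theorem 1.2]{DLZ}, the parameter $\theta$ and the incident direction are thus at our disposal. The following is our main result.

\begin{thm}\label{T2}
Plasmon resonance can be induced if and only if
\begin{equation}\label{iff}
\frac{\omega}{\delta|\rho|}\to\infty .
\end{equation}
More precisely, put $\sigma=\delta|\rho|$ and $\Psi(\kappa)=\min\{\kappa/\sigma,\ \kappa^{-1/4}\sigma^{-3/8}\}$. Then
\begin{equation}\label{law}
\omega+\cE^*\approx\omega+\Psi(\omega)+\Psi(\omega^2)\qquad\text{if }|\rho|\ge\omega^2\delta^3,
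\end{equation}
and $\cE^*\gtrsim\omega^{-1}\delta^{-3/2}$ if $|\rho|<\omega^2\delta^3$.
\end{thm}

\begin{rem}
The term $\omega$ is the size of $\nabla u^i$. For $\omega\le1$, the order of \eqref{law} is
\[
\begin{array}{c|c|c|c|c}
\sigma\ge1&\omega^2\le\sigma\le1&\omega^{18/5}\le\sigma\le\omega^2&\omega^4\le\sigma\le\omega^{18/5}&\sigma\le\omega^4\\ \hline
\omega&\omega/\sigma&\omega^{-1/4}\sigma^{-3/8}&\omega^2/\sigma&\omega^{-1/2}\sigma^{-3/8}
\end{array}
\]
For fixed $\omega$ and $\rho$ this gives $\cE^*\approx\delta^{-3/8}$, attained at a permittivity of size $\delta^{3/4}$. At fixed frequency, \eqref{law} cannot be extended below $|\rho|\approx\delta^3$; see Remark \ref{sharp}.

In \cite[Theorems 1.2 and 4.1]{DLZ}, the lower bound is $\omega\delta/|\rho|$. It is assumed there that $\omega\ll1$, that $\omega^2|\ln\omega|/|\rho|$ is small, that the Neumann--Poincar\'e eigenvalues are simple, and that a certain integral of an eigenfunction is nonzero. Theorem \ref{T2} removes these assumptions, gains a factor $\delta^{-2}$ in the criterion, and shows that nothing more can be gained.
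\end{rem}

Theorem \ref{T2} rests on an estimate for each individual permittivity. Put $\omega_+=\omega$ and $\omega_-=\omega^2$. The sets $\Lambda_\pm\subset\RR$ below are the spectra of two self-adjoint operators defined in Section 2.1. They do not depend on $\varepsilon_c$.

\begin{thm}\label{T3}
Let $t\in\cT_M$ and $|\varepsilon_c|\le M/\delta$. For every $\rho\le0$,
\begin{equation}\label{point}
\omega+\cE(\varepsilon_c)\approx\omega+E_++E_-,\qquad
E_\pm=\frac{\omega_\pm n^{-1/2}}{\delta^{-1}\dist(z,\Lambda_\pm)+\omega_\pm^2n^{-2}} .
\end{equation}
Moreover, let $k=-\frac12\ln|1-2t|$. There is a phase $\vartheta(k)$, independent of $\omega,\delta,L$, analytic for $t\in(0,1)\setminus\Sigma$ and with $\vartheta(0+)=\pi/8$, such that as $\delta\to0$ and $n\to\infty$ with $t\in\cT_M$,
\begin{equation}\label{FP}
\dist(t,\Lambda_\pm)=o(\delta)\iff e^{i(kL/\delta+2\vartheta(k))}\to\mp1 .
\end{equation}
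\end{thm}

\begin{rem}
Near a fixed negative permittivity with $t\notin\Sigma$ one has $n\approx1/\delta$. The resonances are then spaced at distance $\approx\delta$, and the peaks of $E_\pm$ have height $\approx\omega_\pm\delta^{3/2}/(|\rho|+\omega_\pm^2\delta^3)$. Two questions are left open: we do not locate the points of $\Sigma\setminus\{1/2\}$, and we do not find the order of $\cE^*$ for $|\rho|\ll\omega^2\delta^3$.
\end{rem}

\subsection{Background and earlier work}

Plasmon resonance of small particles is governed by the spectrum of the Neumann--Poincar\'e (NP) operator; see \cite{AMRZ,AKL}. For a rod, this spectrum changes with the aspect ratio. Ando, Kang and Miyanishi \cite{AKM} related the NP operator of a thin planar domain to the Poisson kernel, and proved that its spectrum becomes dense in $[-1/2,1/2]$. Sharp resonance estimates therefore require control of individual eigenfunctions among many, uniformly in $\delta$.

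The closest earlier work is that of Deng, Liu and Zheng \cite{DLZ}, which builds on \cite{FDL}. Three-dimensional rods are treated in \cite{DLZ3}, and by matched asymptotics in \cite{RS,PS}. For positive coefficients, formulas of the type \eqref{field} are due to Beretta and Francini \cite{BF}. We know of no previous matching upper and lower bounds for the resonance of the nanorod.

The picture of a plasmon bouncing between two ends, with a nontrivial reflection phase, is familiar in physics \cite{NLM}. So is the balance between absorption and radiation that underlies \eqref{law}. For $(-d^2/dx^2)^{1/2}$ on an interval, which is the zero-thickness model, the quantization rule and the phase $\pi/8$ were established by Kulczycki, Kwa\'snicki, Ma\l ecki and St\'os \cite{KKMS}. We borrow their idea of gluing half-line solutions. We also use Wiener--Hopf factorization as in \cite{Kw1}, and the norms of Agmon and H\"ormander \cite{AH}. For the lowest modes we use a Pohozaev identity, in the spirit of the simplicity proofs in \cite{FGMP,Kw2}. The new steps are the inclusion of the caps, uniformly in the plasmon wavelength, and two-sided bounds for the coupling of each mode to the incident wave.

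Section 2 contains the integral equations and the spectral analysis. Section 3 treats the scattered field and proves Theorem \ref{T1} and \eqref{FP}. Section 4 completes the proofs of Theorems \ref{T3} and \ref{T2}.

\section{Auxiliary results}

An estimate is uniform for small $\delta$ as soon as every sequence of admissible parameters with $\delta\to0$ has a subsequence along which it holds. We use this repeatedly, passing to subsequences on which bounded quantities converge.

\subsection{Volume and layer potential operators}

Let $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(D)^2$, whose elements are extended by zero. A function on $\overline I$ is regarded as a function on $D$ through the nearest point projection. Put $G_0=\frac1{2\pi}\ln|\Bx|$ and
\[
P_\omega p=\nabla\dv(G_\omega*p),\qquad \cP_\omega p=(P_\omega p)|_D,\qquad\cP=\cP_0,\qquad\cQ=1-\cP .
\]
The operator $P_0$ is the orthogonal projection with symbol $\xi\xi^\top/|\xi|^2$. Hence $0\le\cP\le1$ and $\cP J=J\cQ$, where $J$ is the rotation of vectors by $\pi/2$. With $p=-z^{-1}\nabla u|_D$ and $f_\Bd=\nabla u^i|_D$, the system \eqref{helm} is equivalent to
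\begin{equation}\label{LS}
u^s=-\dv(G_\omega*p),\qquad(\cP_\omega-z)p=f_\Bd .
\end{equation}
Give $\mathbb S^1$ the arclength measure divided by $8\pi$, and set $(Tp)(\Bd)=\la p,f_\Bd\ra$. Since $\Im G_\omega=-\frac14J_0(\omega|\Bx|)$, we have $\cP_\omega=\cR_\omega+iT^*T$, where $\cR_\omega$ is self-adjoint and is defined like $\cP_\omega$ with $\Re G_\omega$. In particular
\begin{equation}\label{energy}
\Im\la(\cP_\omega-z)p,p\ra=|\Im z|\,\|p\|^2+\|Tp\|_2^2 .
\end{equation}

These operators preserve $\cG=\nabla H^1(D)=\cH\oplus\nabla H^1_0(D)$, where $\cH$ consists of gradients of harmonic functions. A field has \emph{parity} $\vs\in\{+,-\}$ if $p(-\Bx)=\vs p(\Bx)$. The corresponding subspaces $\cG_\vs$ are invariant, and we define
\[
\Lambda_\vs=\operatorname{spec}(\cR_\omega|_{\cG_\vs}).
\]
On $\nabla H_0^1(D)$ we have $\cP=1$. By Green's formula, $\cQ$ acts on $\cH$, in terms of the boundary values of the potential, as $\frac12+\cK$. Here
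\[
\cK v(\Bx)=\frac1{2\pi}\int_{\partial D}\frac{(\By-\Bx)\cdot\nu(\By)}{|\Bx-\By|^2}\,v(\By)\,ds(\By)
\]
is the NP operator and $\nu$ is the outward normal. As $\cK$ is compact, $\cP_\omega-z$ is Fredholm of index zero on $\cG$. It is injective by \eqref{energy}, Rellich's lemma and unique continuation. Thus \eqref{LS} is uniquely solvable.

Put $\Pi=\operatorname{diag}(0,1)$. Call a bounded sequence of fields \emph{weakly null} if $\la p,h\ra=o(\sqrt\delta)$ for every $h\in C_c^\infty(I)^2$.

\begin{lem}\label{basic}
\textup{(a)} $\|(P_\omega-P_0)p\|_{L^2(B)}\lesssim\omega\sqrt\delta\|p\|$ and $\|\cP_\omega-\cP\|\lesssim\omega\delta$.

\textup{(b)} If $p$ is weakly null, then $\cP_\omega-\cP$, its adjoint and $\cR_\omega-\cP$ map $p$ to $o(\delta)$.

\textup{(c)} $\|(\cP-\Pi)h\|\lesssim\delta^{3/2}\|h'\|_{L^2(I)}$ for $h\in H^1_0(I)^2$, and $\|(\cP-\Pi)q\|\lesssim\delta\|q\|_{C^1(\overline D)}$.

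\textup{(d)} For $p\in\cH$ and $q\in C^2(\overline D)^2$, $|\la p,q-q|_{\overline I}\ra|\lesssim\delta^2\|\nabla q\|_{C^1}\|p\|$.
\end{lem}

\begin{proof}
The expansion of the Hankel function gives $|\nabla^2(G_\omega-G_0)|\lesssim\omega^2(1+|\ln\omega|\Bx||)$ on bounded sets. Taking Hilbert--Schmidt norms proves (a).

For (b), stretch $x_2$ by $1/\delta$ and let $\omega$ converge. By dominated convergence, the kernel of $\delta^{-1}(\cP_\omega-\cP)$ converges in $L^2$ to a function of $(x_1,y_1)\in I^2$ only. Approximate this function by finite sums of products of functions in $C_c^\infty(I)$.

After Fourier transformation in $x_1$, $G_0$ becomes $-e^{-|\xi||x_2|}/(2|\xi|)$. So $P_0-\Pi$ has a kernel in $x_2$ bounded by $C|\xi|$, and norm $O(\delta|\xi|)$ on $L^2(-\delta,\delta)^2$. This gives the first part of (c). For the second, cut off $q|_{\overline I}$ within distance $\delta$ of the ends. If $\|q\|_{C^1}\le1$, the resulting $h$ satisfies $\|q-h\|\lesssim\delta$ and $\|h'\|_{L^2(I)}\lesssim\delta^{-1/2}$.

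For (d), let $\|\nabla q\|_{C^1}\le1$ and $\varphi_j=\frac12(\dist(\Bx,I)^2-\delta^2)\,(\partial_2q_j)|_{\overline I}\in H_0^1(D)$. The field $q-q|_{\overline I}-\nabla\varphi_2+J\nabla\varphi_1$ is $O(\delta^2)$ on the rectangle and $O(\delta)$ on the caps. Its norm is therefore $O(\delta^2)$. Both $\nabla\varphi_2$ and $J\nabla\varphi_1$ are orthogonal to $\cH$.
\end{proof}

\begin{lem}\label{ext}
The solution of \eqref{LS} satisfies $\omega+\|\nabla u^s\|_{L^2(B\setminus\overline D)}\lesssim\omega+\sqrt{n\delta}\,\|p\|$. The reverse inequality holds along sequences with $t(1-t)\gtrsim\delta$ and $\omega/n\to0$.
\end{lem}

\begin{proof}
We have $\|(\cP-t)p\|\le\|(\cP-z)p\|\lesssim\omega\delta\|p\|+\omega\sqrt\delta$. Since $P_0$ is a projection,
\[
\|P_0p\|^2_{L^2(\RR^2\setminus D)}=\la\cP(1-\cP)p,p\ra=t(1-t)\|p\|^2+O\big(\omega\delta\|p\|^2+\omega\sqrt\delta\|p\|\big).
\]
Outside a fixed smaller concentric disk, $P_0p$ is the gradient of a decaying harmonic function. Expansion in circular harmonics shows that its norms on $\RR^2\setminus D$ and on $B\setminus D$ are comparable. Now use $\nabla u^s=-P_\omega p$ and Lemma \ref{basic}(a).
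\end{proof}

Let $\cH^o\subset\cH$ correspond to potentials that are odd in $x_2$, so that $\cH=\cH^o\oplus J\cH^o$. Dilate and translate $D$ to the $1$-neighbourhood of $[0,\ell]$, where $\ell=L/\delta$. Parametrize the upper half of its boundary by arclength $x\in(-\frac\pi2,\ell+\frac\pi2)$, the flat part being $(0,\ell)$. We represent $p\in\cH^o$ by the boundary value $v(x)$ of its potential, and put $\|v\|_*=\|p\|$. Let $A$ denote $-2\cK$ acting on odd functions. Then
\begin{equation}\label{dict}
\cQ-t\ \text{ acts as }\ \tfrac12(\mu-A),\quad\mu=1-2t,\qquad
\la p,h\ra=2\delta\int v\,\overline{h_2}\,\nu_2\,dx
\end{equation}
for $h\in C(\overline I)^2$. Uniformly in $\ell$,
\begin{equation}\label{norms}
\|v\|_2\lesssim\|v\|_*,\qquad\|Av\|_*\lesssim\|v\|_2 .
\end{equation}
The first inequality follows from the trace theorem and Poincar\'e's inequality in $x_2$. For the second, Dirichlet's principle gives $\|Av\|_*\lesssim\|Av\|_{H^1}$. The tangential derivative of the kernel of $\cK$ vanishes when $\Bx$ and $\By$ lie on the same segment or semicircle. Otherwise it is $O(\min\{|\Bx-\By|^{-1},|\Bx-\By|^{-2}\})$. It is thus bounded on $L^2$, by Hilbert's inequality at the junctions and Schur's test elsewhere. The $L^2$ bound for $A$ itself is clear from the following description.

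On the flat part, $A$ is the truncation of the Poisson operator $S$, with kernel $\frac2\pi(4+(x-y)^2)^{-1}$ and symbol $e^{-2|\xi|}$. Let $Z$ be a point of the upper left cap and $\overline Z$ its mirror image. The kernels of $A$ from $Z$ to a point $X$ of the upper boundary, and from a flat point $X=(x,1)$ to $Z$, are respectively
\begin{equation}\label{kern}
\frac{2(|X|^2-1)X_2Z_2}{\pi|X-Z|^2|X-\overline Z|^2},\qquad
\frac1\pi\Big(\frac{1+Z_2}{|X-\overline Z|^2}-\frac{1-Z_2}{|X-Z|^2}\Big).
\end{equation}
For $X=(x,1)$ the two squared distances are $x^2+2|Z_1|x+2(1\mp Z_2)$. Hence both kernels are $O(\la x\ra^{-2})$, where $\la x\ra=(1+x^2)^{1/2}$. The first kernel vanishes for $X$ on the left cap and is $O(\ell^{-2})$ for $X$ on the right cap.

\subsection{The semi-infinite rod}

For $\ell=\infty$ we obtain an operator on $(-\frac\pi2,\infty)$,
\[
A_\infty=S_++V,\qquad S_+=1_{\RR_+}S1_{\RR_+}.
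\]
The kernel of $V$ is $O(\la x\ra^{-2}\la y\ra^{-2})$ and vanishes unless one variable is on the cap. Let $\top$ denote the transpose for the bilinear pairing, $1_R$ the indicator of $\{x<R\}$, and $L^2_s=\la x\ra^{-s}L^2$. Put
\[
\|w\|_{\mathcal X}=\sup_{R\ge1}R^{-1/2}\|1_Rw\|_2 .
\]
Then $\mathcal X\subset L^2_{-1}$, and $V,V^\top:L^2_{-1}\to L^2_1$ are compact. In this subsection $\mu=e^{-2k}$, and the estimates are uniform for $k$ in a bounded interval.

\begin{lem}\label{WH}
For $k\ge0$ there is $\sG_k=\sG_k^\top:L^2_1\to\mathcal X$ with $(\mu-S_+)\sG_k=1$ and the following properties.

\textup{(a)} $\|1_R\sG_k1_{R'}\|\lesssim\sqrt{RR'}$ for $R,R'\ge1$. As $k\to0$, $\sG_k\to\sG_0$ strongly from $L^2_1$ to $L^2_{-1}$.

\textup{(b)} Let $|F|\le\la x\ra^{-2}$. For $k>0$, $\sG_kF=\alpha'e^{ikx}+r$ with $|\alpha'|\lesssim1$ and $\|r\|_2\lesssim k^{-1/2}$. Also $\sG_0F\in C_0+L^2$, where $C_0$ denotes continuous functions vanishing at infinity.

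\textup{(c)} For $k>0$, the equation $(\mu-S_+)w=(1-\mu)\nu_2$ has a solution $w^0_k=-1+\alpha^0(k)e^{ikx}+r^0$ with $\|r^0\|_2\lesssim k^{-1/2}$. As $k\to0$, $\alpha^0(k)\to\sqrt2e^{i\pi/8}$ and $w_k^0\to0$ in $L^2_{-1}$.
\end{lem}

\begin{proof}
On the cap $S_+=0$ and we simply divide by $\mu$. So we work on $\RR_+$.

\emph{Factorization.} Write $\mu-e^{-2|\xi|}=(\xi^2-k^2)q(\xi)$. Then
\[
q(\xi)=\frac2{|\xi|+k}\int_0^1e^{-2(1-\tau)k-2\tau|\xi|}d\tau\approx\frac1{(|\xi|+k)(1+|\xi|)},\qquad|(\ln q)'|\lesssim\frac1{|\xi|+k}.
\]
For $\Re s>0$ define
\[
N(s)=\exp\Big(\frac1\pi\int_0^\infty\frac{s\ln q(\xi)}{s^2+\xi^2}\,d\xi\Big),\qquad m(s)=(s-ik)N(s).
\]
Since $\ln|N|$ is the Poisson integral of $\frac12\ln q$,
\begin{equation}\label{Nb}
|N(s)|\approx|s+k|^{-1/2}|s+1|^{-1/2}.
\end{equation}
Let $\sT[\Phi]$ be the operator that multiplies the Laplace transform by $\Phi$. It is causal, that is, $1_R\sT[\Phi]=1_R\sT[\Phi]1_R$. Plancherel's theorem gives
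\begin{equation}\label{Pl}
\|1_R\sT[\Phi]\|\le e\sup_{\Re s=1/R}|\Phi(s)| .
\end{equation}
Let $\mathcal W$ be the Banach algebra of constants plus Laplace transforms of $L^2_1(\RR_+)$ functions. Since $H^1(\RR)$ multiplies $H^{\pm1}(\RR)$, the operators $\sT[\Phi]$ and $\sT[\Phi]^\top$ are bounded on $L^2_{\pm1}$ for $\Phi\in\mathcal W$.

Let $k>0$. The even function $\psi=\ln((1+\xi^2)q/\mu)$ is in $H^1(\RR)$. It splits as $\psi^+(i\xi)+\psi^+(-i\xi)$ with $\psi^+\in\mathcal W$, and $N=\sqrt\mu\,(1+s)^{-1}e^{\psi^+}$. Consequently $m\in\mathcal W$ and
\begin{equation}\label{fac}
N(i\xi)N(-i\xi)=q(\xi),\qquad\|(\ln N)'\|_{L^2(i\RR)}\lesssim k^{-1/2},\qquad\mu-S_+=\sT[m]^\top\sT[m].
\end{equation}
The last identity holds on $L^2$, and by density on $L^2_{-1}$. Decompose
\[
\frac1{m(s)}=\frac c{s-ik}+\beta(s),\qquad c=\frac1{N(ik)},\qquad|c|\approx\sqrt k .
\]
We claim that $|\beta(s)|\lesssim1+|s+k|^{-1/2}$. For $|s-ik|\ge c_0k$, with $c_0$ small and fixed, this follows from \eqref{Nb}. On the disk $|s-ik|<2c_0k$, the formula $1/N(s)=N(-s)/q(-is)$ continues $1/N$ holomorphically, with bound $C\sqrt k$. Cauchy's estimate then proves the claim.

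Thus $\sT[1/m]=c\sE+\sB$, where $\sE f(x)=\int_0^xe^{ik(x-y)}f(y)dy$ and $\sB=\sT[\beta]$ satisfies
\[
\|\sB\|\lesssim k^{-1/2},\qquad\|1_R\sB\|\lesssim\sqrt R .
\]

\emph{Proof of \textup{(a)}.} For $k\ge0$ define $\sG_k=\sT[1/m]\sT[1/m]^\top$ on compactly supported functions. For $k>0$,
\begin{equation}\label{four}
\sG_k=c^2\sE\sE^\top+c\sE\sB^\top+c\sB\sE^\top+\sB\sB^\top .
\end{equation}
The first term has the bounded kernel $c^2k^{-1}e^{ik\max(x,y)}\sin(k\min(x,y))$. By causality $1_R\sE\sB^\top1_{R'}=(1_R\sE1_{R'})\sB^\top1_{R'}$, and this has norm $\lesssim\sqrt{RR'/k}$. The third term is the transpose of the second. The fourth is controlled by $\|1_R\sB\|\,\|1_{R'}\sB\|$. This proves the bound in (a). Dyadic summation extends $\sG_k$ to a uniformly bounded map $L^2_1\to\mathcal X$, and \eqref{fac} gives $(\mu-S_+)\sG_k=1$.

As $k\to0$, $1/m$ converges boundedly and pointwise on each line $\Re s=1/R$. So $1_R\sT[1/m]$ and its transpose converge strongly. Together with the uniform bound, this gives the convergence of $\sG_k$ and the statements for $k=0$.

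\emph{Proof of \textup{(b)}.} Split $F$ into pieces $F_j$ supported where $\la x\ra\approx2^j$. Then $\sB^\top F_j$ is supported in $x\lesssim2^j$ and has norm $\lesssim\min(2^{j/2},k^{-1/2})2^{-3j/2}$. Hence
\[
\|\sB^\top F\|_1+\|\sB^\top F\|_2\lesssim1,\qquad\int_x^\infty|\sB^\top F|\lesssim k^{-1/2}\la x\ra^{-1},\qquad|\sE^\top F|\lesssim\la x\ra^{-1}.
\]
The first two terms of \eqref{four}, applied to $F$, are therefore bounded multiples of $e^{ikx}$ plus $O(\la x\ra^{-1})$. The last two are $O(k^{-1/2})$ in $L^2$. For $k=0$ the same splitting gives $\sT[1/m]^\top F\in L^1\cap L^2$. Since now $|1/m|\lesssim1+|s|^{-1/2}$, the Fourier transform of $\sG_0F$ lies in $L^1+L^2$.

\emph{Proof of \textup{(c)}.} Put $w_k^0=-m(0)\sT[1/m]1$, $Y=N(0)/N$ and $\alpha^0=Y(ik)$. The Laplace transforms of $w^0_k$ and $r^0$ are
\[
\frac{ik\,Y(s)}{s(s-ik)}\qquad\text{and}\qquad\frac{Y(s)-Y(ik)}{s-ik}-\frac{Y(s)-Y(0)}s .
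\]
The latter is $O(k^{-1/2})$ in $L^2(i\RR)$: use Hardy's inequality and \eqref{fac} for $|s|\le2k$, and \eqref{Nb} with the first expression for $|s|\ge2k$. It is a quotient of a bounded holomorphic function by an outer function, so it lies in the Hardy space $H^2$. This bounds $r^0$. By \eqref{fac}, $(\mu-S_+)w^0_k=-m(0)^2=1-\mu$.

We have $\|w_k^0\|_{\mathcal X}\lesssim1$ and $w^0_k\to0$ in $L^2_{-1}$. Indeed, for $R\ge1/k$ the decomposition gives $\|1_Rw_k^0\|_2\lesssim\sqrt R$. For $1\le R\le1/k$, the formula $\sT[1/m]=c\sE+\sB$ gives $\|1_Rw^0_k\|_2\lesssim\sqrt kR$. Finally,
\[
\ln\alpha^0=\frac12\ln\frac{q(0)}{q(k)}+\frac i\pi\int_0^1\ln\frac{q(k\xi)}{q(k/\xi)}\,\frac{d\xi}{1-\xi^2}
\longrightarrow\frac{\ln2}2+\frac i\pi\int_0^1\frac{-\ln\xi}{1-\xi^2}\,d\xi=\frac{\ln2}2+\frac{i\pi}8
\]
by dominated convergence.
\end{proof}

We now add the cap.

\begin{lem}\label{half}
The spectrum of $A_\infty$ on $L^2$ meets $(-\infty,0)$ in a set that can accumulate only at $0$ and does not contain $-1$. There is a set $\Sigma_0\subset(0,\infty)$, with finitely many points in each bounded interval, such that the following holds uniformly for bounded $k>0$ at a positive distance from $\Sigma_0$.

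\textup{(a)} If $f=1_Rf$ with $R\ge1$, then $(\mu-A_\infty^\top)w=f$ has a solution with $\|w\|_{\mathcal X}\lesssim\sqrt R\|f\|_2$.

\textup{(b)} The equation $(\mu-A_\infty^\top)w=(1-\mu)\nu_2$ has a solution
\[
w_k=-1+\alpha(k)e^{ikx}+r_k,\qquad\|r_k\|_2\lesssim k^{-1/2},\quad\|w_k\|_{\mathcal X}\lesssim1,\quad|\alpha(k)|\approx1 .
\]
The function $\alpha$ is analytic off $\Sigma_0$, and $\alpha(0+)=\sqrt2e^{i\pi/8}$.
\end{lem}

\begin{proof}
We first show that $A_\infty v=\pm v$ with $v\in C_0+L^2$ forces $v=0$. By the kernel bounds, $v$ is bounded and tends to $0$. Its odd extension satisfies $|v|\le2\cK|v|$. By convexity, the kernel of $2\cK$ is nonnegative and has mass at most $1$. If $v\neq0$, choose $R$ with $|v|\le\frac12\|v\|_\infty$ for $x>R$. From every point with $x\le R$, the kernel gives mass at least some $c_R>0$ to the two sides beyond $R$. Then $\|v\|_\infty\le(1-c_R/2)\|v\|_\infty$, which is impossible. Since $S_+\ge0$ and $V$ is compact, the first assertion of the lemma follows.

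If $v=\sG_0Vv$ in $L^2_{-1}$, then $v\in C_0+L^2$ by Lemma \ref{WH}(b), and $A_\infty v=v$. So $v=0$. By the Fredholm alternative, $1-V\sG_0$ and its transpose $1-\sG_0V^\top$ are invertible. Since $V^\top$ is compact, $\sG_kV^\top\to\sG_0V^\top$ in norm. Thus $1-\sG_kV^\top$ is uniformly invertible on $L^2_{-1}$ for small $k$. Whenever it is invertible, we solve
\begin{equation}\label{Fred}
w=\sG_kf+\sG_kV^\top w,\qquad w_k=w_k^0+\sG_kV^\top w_k .
\end{equation}
We have $|V^\top w|\lesssim\la x\ra^{-2}\|w\|_{L^2_{-1}}$. Lemma \ref{WH} then gives the upper bounds in (a) and (b) wherever the inverse is uniformly bounded. It also gives $|\alpha-\alpha^0|\lesssim\|w_k^0\|_{L^2_{-1}}\to0$ as $k\to0$.

It remains to prove analyticity for $k>0$. Take $kx$ as the new variable on $\RR_+$. This replaces $m(s)$ by
\[
m(ks)=\sqrt\mu\,\frac{s-i}{s+1}\,e^{\psi_k^+(s)},\qquad
\psi_k(\xi)=\ln\frac{(1+\xi^2)(1-e^{-2k(|\xi|-1)})}{\xi^2-1}.
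\]
Here $\psi_k\in H^1(\RR)$, and hence $e^{-\psi_k^+}\in\mathcal W$, is holomorphic in $k$ near the positive axis. Let $\mathcal Y=L^2\oplus\mathbb C1\oplus\mathbb Ce^{ix}$. Hardy's inequality $\|\int_x^\infty|F|\,\|_2\le2\|xF\|_2$ shows that $\mathcal W$ acts boundedly on $\mathcal Y$. It also shows that the fixed operator $\sT[\frac{s+1}{s-i}]\sT[\frac{s+1}{s-i}]^\top$, whose kernel is explicit as in \eqref{four}, maps $L^2_1$ to $\mathcal Y$. So the rescaled $\sG_k:L^2_1\to\mathcal Y$ and $w_k^0\in\mathcal Y$ are holomorphic.

The quadratic denominators in \eqref{kern} have nonnegative coefficients. The bounds $O(\la x\ra^{-2})$ therefore persist for $|\arg x|\le\pi/8$, and the rescaled $V^\top:\mathcal Y\to L^2_1$ is holomorphic and compact. Invertibility of $1-\sG_kV^\top$ on $\mathcal Y$ and on $L^2_{-1}$ are equivalent, because $\sG_kV^\top$ has range in $\mathcal Y$. By the analytic Fredholm theorem, it fails only on a discrete set, and $\alpha$ is meromorphic. Let $\Sigma_0$ consist of this set and the zeros of $\alpha$. It avoids a neighbourhood of $0$ by the preceding paragraphs.
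\end{proof}

Put $\vartheta=\arg\alpha$. We define $\Sigma$ as the set of all $\frac12(1\pm\mu)$, where $\mu=0$, or $\mu=e^{-2k}$ with $k\in\Sigma_0$, or $\mu\in(-1,0)$ is an eigenvalue of $A_\infty$. It has the properties stated in the introduction.

\subsection{Asymptotics of the NP operator on the finite rod}

Let $h\in C^2[0,1]$ vanish on $[\frac34,1]$, and extend it by zero to the right. Put $h_\ell(x)=h(\max(x,0)/\ell)$ and $\sC_h=1_{(0,\ell)}[h_\ell,S_+]$.

\begin{lem}\label{loc}
Let $\|h\|_{C^2}\le1$. Then $\|[h_\ell,A_\infty]\|_{L^2\to L^2}\lesssim\ell^{-1}$ and $\|\sC_hw\|_2\lesssim\ell^{-1/2}\|w\|_{\mathcal X}$. In $L^2$,
\begin{equation}\label{green}
(\mu-A^\top)(h_\ell w)=h_\ell(\mu-A_\infty^\top)w+\sC_hw+O(\ell^{-1}\ln\ell\,\|w\|_{\mathcal X}).
\end{equation}
If $k$ is as in Lemma \ref{half} and $k\ell\to\infty$, then in $L^2(0,1)$
\begin{equation}\label{comm}
\ell\,(\sC_hw_k)(\ell y)=g_h(y)-2i\mu\alpha(k)h'(y)e^{ik\ell y}+o(1),
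\end{equation}
where $g_h$ depends only on $h$ and is real for real $h$.
\end{lem}

\begin{proof}
On the flat part we may extend $h$ to an element of $C_c^2(\RR)$ with comparable norm. In the variable $y=x/\ell$, with $\mathrm D=-i\partial_y$,
\begin{equation}\label{cf}
[h,\varphi(\mathrm D)]=\frac1{2\pi}\int\hat h(\eta)e^{i\eta y}\big(\varphi(\mathrm D)-\varphi(\mathrm D+\eta)\big)\,d\eta,\qquad\|\eta\hat h\|_1\lesssim1 .
\end{equation}
The choice $\varphi(\xi)=\ell e^{-2|\xi|/\ell}$ gives $\|[h_\ell,S_+]\|\lesssim\ell^{-1}$. The kernel of $[h_\ell,V]$ is bounded by $C\min(1,x/\ell)\la x\ra^{-2}$, where $x$ is the flat variable. So this commutator is $O(\ell^{-1})$ on $L^2$, and its transpose is $O(\ell^{-1}\ln\ell)$ from $\mathcal X$ to $L^2$. On the right cap, $A^\top(h_\ell w)=O(\ell^{-2}\|h_\ell w\|_1)=O(\ell^{-1}\|w\|_{\mathcal X})$. This proves \eqref{green}.

For $R\ge2$, the part of $w$ beyond $R\ell$ contributes $O(\|w\|_{\mathcal X}/(R\ell))$ to $\sC_hw$ pointwise. Taking $R=2$ proves the bound for $\sC_hw$.

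In \eqref{comm}, $r_k$ contributes $O((k\ell)^{-1/2})$. By the last estimate, the other two terms of $w_k$ may be truncated to $0<y<R$, with error $O(1/R)$. For the constant term, $\varphi(\xi)-\varphi(\xi+\eta)\to2(|\xi+\eta|-|\xi|)$. So \eqref{cf} converges strongly on $L^2$, which yields $g_h$. For the exponential term, conjugate by $e^{ikx}$ and take $\varphi(\xi)=\ell e^{-2|k+\xi/\ell|}$. Then $\varphi(\xi)-\varphi(\xi+\eta)-2\mu\eta\to0$ pointwise, with bound $4|\eta|$. Hence $[h,\varphi(\mathrm D)]+2i\mu h'\to0$ strongly.
\end{proof}

A \emph{quasimode} is a sequence of unit vectors $p$ with $\|(\cP-t)p\|=o(\delta)$. The next lemma collects the spectral information that we need.

\begin{lem}\label{spec}
Let $t\in\cT_M$ and $k=-\frac12\ln|1-2t|$. Put $j=1$ if $t<\frac12$ and $j=2$ otherwise.

\textup{(i)} For $p\in\cH$ and $h\in C^2(\overline I)^2$,
\[
|\la p,h\ra|\lesssim\frac{\sqrt\delta}n\,\|h\|_{C^2}\big(\|p\|+\delta^{-1}\|(\cP-t)p\|\big).
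\]

\textup{(ii)} Let $n\to\infty$. A quasimode $p\in\cH$ of parity $\vs$ exists if and only if $e^{i(k\ell+2\vartheta(k))}\to-\vs$. Every such quasimode satisfies
\[
n\delta^{-1/2}|\la p,h\ra|=c_p|h_j(L/2)|+o(1),\qquad c_p\approx1,
\]
uniformly for $h$ of parity $\vs$ in a bounded subset of $C^3(\overline I)^2$.

\textup{(iii)} Let $n\lesssim1$, and let $p\in\cH$ be unit vectors with $\|(\cP-t)p\|\lesssim\delta$. Along a subsequence there is $0\ne g\in L^2(I)$ such that $\delta^{-1/2}\la p,h\ra\to\int_Ig\overline{h_j}$ for all $h\in C(\overline I)^2$. If $p$ is a quasimode, then $t(1-t)\gtrsim\delta$, and $\int g$ and $\int x_1g$ do not both vanish.
\end{lem}

\begin{proof}
Fix a real $\chi\in C^\infty[0,1]$ with $\chi(y)+\chi(1-y)=1$ and $\chi=0$ on $[\frac34,1]$.

\emph{Step 1: reduction.} Let $\mu=1-2t<0$ with $t\in\cT_M$. Then $\mu-A_\infty$ is uniformly invertible on $L^2$. By Lemma \ref{loc} and \eqref{kern},
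\[
(\mu-A_\infty)(\chi_\ell v)=\chi_\ell(\mu-A)v+O(\ell^{-1}\|v\|_2).
\]
Together with the mirror estimate, this gives $\|v\|_2\lesssim\|(\mu-A)v\|_2$. For either sign of $\mu$, \eqref{norms} implies
\begin{equation}\label{up}
\|v\|_*\lesssim\|v\|_2+\|(\mu-A)v\|_* .
\end{equation}
So $\cQ-t$ is uniformly invertible on $\cH^o$ for $t\in\cT_M$, $t>\frac12$.

Now write $p=Jp'+p''$ with $p',p''\in\cH^o$. Then
\[
\|(\cP-t)p\|^2=\|(\cQ-t)p'\|^2+\|(\cQ-(1-t))p''\|^2 .
\]
One of the two components is thus $O(\|(\cP-t)p\|)$. Since $n\delta\lesssim1$, it affects none of the assertions. We may therefore assume that $p\in\cH^o$ and $t<\frac12$, replace $\cP$ by $\cQ$, and take $j=2$. We use \eqref{dict}, with $\mu=e^{-2k}$.

\emph{Step 2: proof of \textup{(i)}.} Pair \eqref{green}, for $w=w_k$, with $v$. For $h$ as in Lemma \ref{loc} we get
\[
t\Big|\int vh_\ell\nu_2\Big|\lesssim\ell^{1/2}\|(\mu-A)v\|_2+\ell^{-1/2}\|v\|_2 .
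\]
A general $h$ is split by means of $\chi$ and the reflection $x\mapsto\ell-x$. This gives (i) with $t/\delta$ in place of $n$. For $t\le\delta$, use the Cauchy--Schwarz inequality.

\emph{Step 3: shape of a quasimode when $k\ell\to\infty$.} By \eqref{norms} and \eqref{up}, $\|v\|_2\approx\|v\|_*$, so we may normalize $\|v\|_2=1$. Pair \eqref{green} with $v$, taking $h=\chi$ and $w$ from Lemma \ref{half}(a). This gives
\begin{equation}\label{noconc}
\|1_Rv\|_2\lesssim\sqrt{R/\ell},\qquad1\le R\le\ell/4,
\end{equation}
and likewise at the right end. Let $a_1$ and $a_2$ be the weak limits in $L^2(0,1)$ of $\sqrt\ell\,v(\ell y)e^{-ik\ell y}$ and $\sqrt\ell\,v(\ell y)e^{ik\ell y}$. For $\zeta\in C_c^\infty(0,1)$, \eqref{kern} gives
\begin{equation}\label{bulk}
\|\zeta_\ell(\mu-S)(1_{(0,\ell)}v)\|_2=o(\ell^{-1}).
\end{equation}
Also $(\mu-S)(\zeta_\ell e^{\pm ikx})=\mp2i\mu\ell^{-1}(\zeta')_\ell e^{\pm ikx}+o(\ell^{-1/2})$ in $L^2(\RR)$, by Plancherel's theorem. Testing \eqref{bulk} against $e^{\pm ikx}$ yields $\int a_1\zeta'=\int a_2\zeta'=0$. So $a_1$ and $a_2$ are constants.

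Put $\tilde v=v-\ell^{-1/2}(a_1e^{ikx}+a_2e^{-ikx})$. By \eqref{cf} and \eqref{bulk}, $\|(\mu-S)(\zeta_\ell\tilde v)\|_{L^2(\RR)}\lesssim\ell^{-1}$. Since $|\mu-e^{-2|\xi|}|\gtrsim\min(1,||\xi|-k|)$, the Fourier transform of $\zeta_\ell\tilde v$ has norm $O(1/R)$ on $\{||\xi|-k|>R/\ell\}$, for each fixed $R$. On the complement,
$\ell^{-1/2}\widehat{\zeta_\ell\tilde v}(\pm k+\eta/\ell)\to0$ boundedly and pointwise in $\eta$, by the choice of $a_1,a_2$. Hence $\|\zeta_\ell\tilde v\|_2\to0$. With \eqref{noconc} we obtain $\|\tilde v\|_2\to0$ and $|a_1|^2+|a_2|^2=1$.

\emph{Step 4: phase and coupling.} Pair \eqref{green} with $v$ once more, for $w=w_k$ and for $w=\overline{w_k}$. By \eqref{comm} and the Riemann--Lebesgue lemma,
\begin{equation}\label{coup}
t\sqrt\ell\int vh_\ell\nu_2=-i\mu\alpha a_2h(0)+o(1)=i\mu\overline\alpha a_1h(0)+o(1).
\end{equation}
Thus $a_1=-e^{2i\vartheta}a_2+o(1)$ and $|a_1|=|a_2|=2^{-1/2}$. Parity means $v(\ell-x)=\vs v(x)$, so $a_1e^{ik\ell}=\vs a_2+o(1)$. Therefore $e^{i(k\ell+2\vartheta)}\to-\vs$. If $h$ has parity $\vs$, its pairing with $v$ is twice that of $\chi h$. So \eqref{coup} and \eqref{dict} give the formula in (ii). Uniformity follows from (i) and the compactness of $C^3\subset C^2$.

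Conversely, assume the phase condition. The function $\Im w_k$ solves the homogeneous equation. Put $W=\chi_\ell\Im w_k$ and $U(x)=W(x)+\vs W(\ell-x)$. Then $U=|\alpha|\sin(kx+\vartheta)+o(\sqrt\ell)$ in $L^2$, and
\[
(\mu-A^\top)W=-2\mu|\alpha|\ell^{-1}\chi'(x/\ell)\cos(kx+\vartheta)+o(\ell^{-1/2}).
\]
Since $\chi'(1-y)=\chi'(y)$, the phase condition makes this term cancel against its mirror image. So $\|(\mu-A^\top)U\|_2=o(\delta)\|U\|_2$.

The operator $A$ is self-adjoint for $\|\cdot\|_*$. By \eqref{norms} and the identity $(\mu-A)^{-1}=\mu^{-1}(1+(\mu-A)^{-1}A)$, on the functions of parity $\vs$ we have
\[
\|(\mu-A^\top)^{-1}\|_{L^2\to L^2}=\|(\mu-A)^{-1}\|_{L^2\to L^2}\lesssim1+\dist(\mu,\operatorname{spec}A)^{-1}.
\]
Hence this distance is $o(\delta)$, and a quasimode exists.

\emph{Step 5: proof of \textup{(iii)}.} Here $\|(1-P_0)p\|^2_{L^2(\RR^2)}=\la\cQ p,p\ra\lesssim\delta$. The functions $g_\delta(x_1)=\delta^{-1/2}\int p_2\,dx_2$ are bounded in $L^2(\RR)$. On $I$ they equal $2\delta^{-1/2}v$, after the change of variable.

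Given a Schwartz function $\varphi(x_1)$, let $\Phi$ equal $\varphi$ for $|x_2|\le\delta$, and let it be the Poisson extension of $\varphi$ outside this strip. Since $P_0J\nabla\Phi=0$,
\[
\Big|\int g_\delta\overline{\varphi'}\Big|^2=\delta^{-1}|\la p,J\nabla\Phi\ra|^2\lesssim\|\nabla\Phi\|_{L^2(\RR^2)}^2\approx\int(|\xi|+\delta\xi^2)|\hat\varphi|^2 .
\]
So $\int|\xi|(1+\delta|\xi|)^{-1}|\hat g_\delta|^2\lesssim1$. A subsequence of $g_\delta$ therefore converges in $L^2$ to some $g\in H^{1/2}(\RR)$ supported in $\overline I$. If $g=0$, then $v\to0$ in $L^2$ of the flat part. By \eqref{kern} and $\mu v=Av+O(\delta)$, the same holds on the caps. This contradicts \eqref{up}. Hence $g\ne0$.

If $p$ is a quasimode, then \eqref{bulk} holds. Dividing it by $2\delta$ and passing to the limit gives $|\mathrm D|g=\tau g$ in $I$, where $\tau=\lim t/\delta$. Testing with $g$, which is an $H^{1/2}$ limit of functions in $C_c^\infty(I)$, shows that $\tau>0$.

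Suppose that $\int g=\int x_1g=0$. Then $F=\int_{-\infty}^{x_1}g$ belongs to $H^{3/2}(\RR)$, is supported in $\overline I$, and has integral zero. Moreover $|\mathrm D|F=\tau F+C$ in $I$ for a constant $C$. Consequently
\[
-\frac\tau2\|F\|_2^2=\Re\int x_1F'\,\overline{|\mathrm D|F}=-\frac1{4\pi}\int\operatorname{sgn}\xi\ \partial_\xi|\xi\hat F|^2\,d\xi=0 .
\]
This contradicts $g\neq0$.
\end{proof}

\section{Quantitative analysis of the scattered field}

Fix a parity $\vs$, let $t\in\cT_M$, and put
\[
b=\omega_\vs\sqrt\delta/n,\qquad\Delta=\dist(z,\Lambda_\vs).
\]
Let $\Theta$ be the arc $\{c_1\le d_1\le2c_1,\ d_2>0\}$ of $\mathbb S^1$, where $c_1=1/(4+ML)$. We first show that $b$ is the strength with which a mode couples to a plane wave.

\begin{lem}\label{transfer}
\textup{(i)} For $p\in\cG_\vs$, $|\la p,f_\Bd\ra|\lesssim b\,(\|p\|+\delta^{-1}\|(\cR_\omega-t)p\|)$.

\textup{(ii)} Let $\delta\to0$, $\omega/n\to0$ and $1-t\gtrsim\delta$. Unit vectors $\phi\in\cG_\vs$ satisfy $\|(\cR_\omega-t)\phi\|=o(\delta)$ if and only if they form a quasimode. In that case $\dist(\phi,\cH)=o(\delta/(1-t))$, $t(1-t)\gtrsim\delta$, and $|\la\phi,f_\Bd\ra|\gtrsim b$ for $\Bd\in\Theta$.
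\end{lem}

\begin{proof}
For $\varphi\in H_0^1(D)$, integration by parts and Poincar\'e's inequality give $|\la\nabla\varphi,f_\Bd\ra|\lesssim\omega^2\delta^{3/2}\|\nabla\varphi\|\lesssim b\|\nabla\varphi\|$. For $p\in\cH$ of parity $\vs$, Lemma \ref{basic}(d) gives $\la p,f_\Bd\ra=\la p,h^\vs\ra+O(b\sqrt\delta\|p\|)$, where
\[
h^+=i\omega\Bd\cos(\omega d_1x_1),\qquad h^-=-\omega\Bd\sin(\omega d_1x_1),\qquad\|h^\vs\|_{C^3}\lesssim\omega_\vs .
\]
Now (i) follows from Lemmas \ref{spec}(i) and \ref{basic}(a).

In (ii) we may assume that either $n\to\infty$, or $n\lesssim1$ and $\omega\to0$. In the second case the equivalence follows from Lemma \ref{basic}(a). In the first case, either condition implies $\|(\cP-t)\phi\|\lesssim\delta$. Lemma \ref{basic}(c) then gives $\la\phi,(\Pi-t)h\ra=O(\delta^{3/2})$ for $h\in C_c^\infty(I)^2$. So $\phi$ is weakly null, and the equivalence follows from Lemma \ref{basic}(b).

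The bound for $\dist(\phi,\cH)$ holds because $\cP=1$ on $\nabla H^1_0(D)$. We may thus replace $\phi$ by its normalized component in $\cH$. If $n\to\infty$, apply Lemma \ref{spec}(ii), noting that $|h_j^\vs(L/2)|\gtrsim\omega_\vs$ on $\Theta$. Otherwise apply Lemma \ref{spec}(iii). The limit $g$ has parity $\vs$, so $\int g\ne0$ if $\vs=+$ and $\int x_1g\ne0$ if $\vs=-$. It remains to note that $h^+/\omega\to i\Bd$ and $h^-/\omega^2\to-d_1x_1\Bd$.
\end{proof}

Since $\cR_\omega$ is self-adjoint, Lemmas \ref{transfer}(ii) and \ref{spec}(ii) prove the rule \eqref{FP}. We next isolate the resonant mode by a Feshbach--Schur reduction that keeps the radiation damping.

\begin{lem}\label{modal}
Let $\delta\to0$, $t\in\cT_M$ and $|1-z|\gtrsim\delta$. Let $p_\vs$ be the part of parity $\vs$ of the solution of \eqref{LS}.

\textup{(i)} If $\Delta\gtrsim\delta$ or $\omega/n\gtrsim1$, then $\|p_\vs\|\lesssim b/\delta$.

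\textup{(ii)} If $\Delta=o(\delta)$ and $\omega/n\to0$, then $t(1-t)\gtrsim\delta$, and the point $t_*\in\Lambda_\vs$ nearest to $z$ is a simple eigenvalue. With $\phi$ a unit eigenvector and $\gamma=\|T\phi\|_2^2$, we have $\gamma\approx b^2$ and
\begin{equation}\label{BW}
p_\vs=a\phi+O(b/\delta),\qquad a=\frac{\la f_\Bd,\phi\ra+o(b)}{t_*-z+i\gamma},\qquad\max_\Bd|a|\approx\frac b{\Delta+b^2}.
\end{equation}
\end{lem}

\begin{proof}
We work in $\cG_\vs$, and write $p$ for $p_\vs$ and $f$ for the projection of $f_\Bd$. By duality, Lemma \ref{transfer}(i) gives
\begin{equation}\label{win}
\|(\cR_\omega-t-i\delta)^{-1}f\|\lesssim b/\delta .
\end{equation}

\emph{Case 1: $\Delta=o(\delta)$ and $\omega/n\to0$.} Then $\Im z=o(\delta)$, so $1-t\gtrsim\delta$ and Lemma \ref{transfer}(ii) applies. The spectral subspace of $\cR_\omega$ for an interval $t\pm o(\delta)$ has dimension at most one. Otherwise it would contain a unit vector orthogonal to $f_\Bd$ for some $\Bd\in\Theta$. So $t_*$ is simple, the rest of $\Lambda_\vs$ is at distance $\gtrsim\delta$ from $z$, and $\gamma\approx b^2$.

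Let $R'$ equal $(\cR_\omega-z)^{-1}$ on $\phi^\perp$, and $0$ on $\phi$. By \eqref{win} and the spectral theorem, $\|R'f\|\lesssim b/\delta$. Integrating over $\Bd$ gives $\|R'T^*\|\lesssim b/\delta$. Since $\|T\|\lesssim\omega\sqrt\delta$, both $TR'f$ and $TR'T^*$ are $O(\omega^2/n)=o(1)$. With $F=Tp$ and $a=\la p,\phi\ra$, equation \eqref{LS} reads
\[
p=a\phi+R'(f-iT^*F),\qquad(t_*-z)a+i(F,T\phi)_{L^2(\mathbb S^1)}=\la f,\phi\ra .
\]
The first equation gives $F=(1+iTR'T^*)^{-1}(aT\phi+TR'f)$. Hence $(F,T\phi)=a\gamma(1+o(1))+o(b)$. Since $\Im(t_*-z)\ge0$, we have $|t_*-z+i\gamma|\approx\Delta+\gamma$, and the statements about $a$ follow. In particular $|a|\lesssim1/b$. So $\|F\|_2\lesssim1$ and $\|p-a\phi\|\lesssim b/\delta$.

\emph{Case 2: $\Delta\gtrsim\delta$ and $\omega/n\to0$.} The same computation applies, with $R'=(\cR_\omega-z)^{-1}$ and without the term $a\phi$.

\emph{Case 3: $\omega/n\gtrsim1$.} Now $n\approx1$, $\omega\to\omega_*>0$ and $\|f\|\lesssim b$. It suffices to exclude unit vectors $p\in\cG$ with $\|(\cP_\omega-z)p\|=o(\delta)$. For such vectors, $\|(\cP-t)p\|\lesssim\delta$, and $\|Tp\|_2^2=o(\delta)$ by \eqref{energy}.

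The component $p^0$ of $p$ in $\nabla H^1_0(D)$ is weakly null, by integration by parts and Poincar\'e's inequality. Lemma \ref{basic}(b) gives $(1-z)\|p^0\|^2=\la(\cP-z)p,p^0\ra=o(\delta)$, so $p^0\to0$. Lemma \ref{spec}(iii) now provides $g\ne0$ with $\int_Ig\,e^{-i\omega_*d_1x_1}dx_1=0$ for almost every $\Bd$. This is impossible, since $\hat g$ is entire.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Here $n\approx1/\delta$ and $|\Im z|\approx|\rho|$. By Lemma \ref{modal}, $p$ is the sum of a field of norm $O(\omega\sqrt\delta)$ and at most two terms $a\phi$ with $|a|\lesssim\omega\delta^{3/2}/|\rho|$. By Lemmas \ref{transfer}(ii), \ref{spec}(i) and \ref{basic}(d), these eigenvectors satisfy
\begin{equation}\label{small}
|\la\phi,q\ra|\lesssim\delta^{3/2}\|q\|_{C^2}.
\end{equation}
Take $q(\By)=-\overline{(\nabla G_\omega)(\Bx-\By)}$, which is bounded in $C^3(\overline D)$. Put $q_0=(\Pi-\overline z)^{-1}q$ and $r=(\cP_\omega^*-\Pi)q_0$. Then \eqref{LS} gives
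\[
u^s(\Bx)=\la p,q\ra=\la f_\Bd,q_0\ra-\la p,r\ra .
\]
The first term is the integral term in \eqref{field}, up to $O(\omega\delta^2)$. Lemma \ref{basic} gives $\|r\|\lesssim\delta$. By \eqref{small},
\[
\la\phi,r\ra=\la\phi,(t_*-\Pi)q_0\ra+O(\delta^{3/2})=O(\delta^{3/2}).
\]
This proves \eqref{field}.

Now let $\rho=o(\delta^2)$. By \eqref{FP} there is $t_*\in\Lambda_+$ within $O(\delta)$ of $(1-\theta_0)^{-1}$. Choose
\begin{equation}\label{tune}
\theta=1-1/t_*,\qquad\text{so that}\qquad z=\frac{t_*}{1-i\rho t_*},\quad|z-t_*|\le|\rho|t_*^2 .
\end{equation}
Let $\Bx=(L/2,0)+r_0e_j$, with $r_0>0$ small and fixed. The even part of $q_j$ then has modulus $\gtrsim1$ at $(L/2,0)$. So $|\la\phi,q\ra|\gtrsim\delta^{3/2}$, by Lemmas \ref{spec}(ii) and \ref{basic}(d). We have
\[
\tfrac12\big(u^s(\Bx)-u^s(-\Bx)\big)=\la p_+,q\ra=a\la\phi,q\ra+O(\omega\delta).
\]
For $\Bd\in\Theta$, the first term has modulus $\gtrsim\omega\delta^3/(|\rho|+\omega^2\delta^3)$, and its ratio to $\omega\delta$ tends to infinity.
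\end{proof}

\section{Resonance analysis of the nanorod}

\begin{proof}[Proof of Theorem \ref{T3}]
Only \eqref{point} remains. The hypothesis gives $|1-z|=|\varepsilon_c-1|^{-1}\gtrsim\delta$, so Lemma \ref{modal} applies. Observe that
\[
E_\vs=\frac{\sqrt{n\delta}\,b}{\Delta+b^2},\qquad\sqrt{n\delta}\,\frac b\delta=\omega_\vs n^{-1/2}\lesssim\omega .
\]
In case (i) of Lemma \ref{modal}, both $E_\vs$ and $\sqrt{n\delta}\|p_\vs\|$ are $O(\omega)$. In case (ii), \eqref{BW} gives $\omega+\sqrt{n\delta}\max_\Bd\|p_\vs\|\approx\omega+E_\vs$. Since $\|p\|^2=\|p_+\|^2+\|p_-\|^2$, the upper bound follows from Lemma \ref{ext}. The lower bound is trivial if both parities are in case (i). Otherwise $t(1-t)\gtrsim\delta$ and $\omega/n\to0$, and the reverse inequality of Lemma \ref{ext} applies.
\end{proof}

Enlarge $M$ if necessary, and fix $t_0\in(0,\frac14)$ with $[0,t_0]\cup[1-t_0,1]\subset\cT_M$. The next lemma covers, in particular, all permittivities excluded from Theorem \ref{T3}.

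\begin{lem}\label{rest}
If $t\ge t_0$ and $|\rho|\ge\omega^2\delta^3$, then $\cE(\varepsilon_c)\lesssim\omega+\min\{\omega\sqrt\delta/|\rho|,\ |\rho|^{-1/2}\}$.
\end{lem}

\begin{proof}
Here $|\Im z|\approx|\rho|$. With $F=Tp$, \eqref{energy} gives
\begin{equation}\label{Y}
Y:=|\rho|\,\|p\|^2+\|F\|_2^2\lesssim\|F\|_\infty\lesssim\omega\sqrt\delta\|p\| .
\end{equation}
The first bound follows from this and Lemma \ref{ext}. For the second we distinguish three cases.

\emph{Case 1: $t\le1-t_0$.} Let $l_\Bd$ be the affine function on $\overline I$ that agrees with $f_\Bd$ at the ends. Then $f_\Bd=l_\Bd+(\Pi-\overline z)h+O(\omega\delta)$ pointwise, where $h\in H_0^1(I)^2$ and $\|h'\|_{L^2(I)}\lesssim\omega$. Recall that $\|(\cP-z)p\|\lesssim\delta\|p\|+\omega\sqrt\delta$. By Lemma \ref{basic}(c), for all directions $\Bd$,
\[
F(\Bd)=\la p,l_\Bd\ra+O(\omega\delta^{3/2}\|p\|+\omega^2\delta)=\la p,l_\Bd\ra+O(\sqrt Y+1).
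\]
As a function of $\Bd$, $\la p,l_\Bd\ra$ is a combination of $d_j\cos(\omega d_1L/2)$ and $d_j\omega^{-1}\sin(\omega d_1L/2)$, $j=1,2$. These four functions are orthogonal, and their $L^2$ and $L^\infty$ norms are $\approx1$. Hence $\|F\|_\infty\lesssim\sqrt Y+1$. By \eqref{Y}, $Y\lesssim1$, so $\|p\|\lesssim|\rho|^{-1/2}$.

\emph{Case 2: $t>1-t_0$ and $|1-z|>\delta$.} Theorem \ref{T3} applies, and $E_\vs\le\sqrt{n\delta/\Delta}\lesssim|\rho|^{-1/2}$.

\emph{Case 3: $|1-z|\le\delta$.} Now $n\le2$, and $\|F\|_{H^1(\mathbb S^1)}\lesssim\omega\sqrt\delta\|p\|\le\sqrt Y/\delta$. Therefore $Y^2\lesssim\|F\|_\infty^2\lesssim\|F\|_2\|F\|_{H^1}\lesssim Y/\delta$. This gives $\sqrt{n\delta}\|p\|\lesssim|\rho|^{-1/2}$, and Lemma \ref{ext} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Upper bound.} Let $|\rho|\ge\omega^2\delta^3$. This is equivalent to $|\rho|^{-1/2}\le\omega^{-1/4}\sigma^{-3/8}$. For $t\ge t_0$, Lemma \ref{rest} therefore gives $\cE\lesssim\omega+\Psi(\omega)$.

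For $t\le t_0$ we use Theorem \ref{T3}. In case (i) of Lemma \ref{modal}, $E_\vs\lesssim\omega$. In case (ii), $t\approx n\delta$, and so $\Delta/\delta\ge|\rho|t^2/\delta\gtrsim\sigma n^2$. With $\kappa=\omega_\vs$,
\[
E_\vs\lesssim\frac{\kappa n^{-1/2}}{\sigma n^2+\kappa^2n^{-2}}\le\Psi(\kappa),
\]
because the denominator is at least $\sigma$ and at least $(\sigma n^2)^{3/8}(\kappa^2n^{-2})^{5/8}$.

\emph{Lower bound.} The phase $\vartheta$ is continuous and bounded for $t\le t_0$. By \eqref{FP} there is therefore a constant $N_0$ with the following property: whenever $N_0\le N\le t_0/(2\delta)$, each of $\Lambda_\pm$ contains a point $t_*\in[N\delta,2N\delta]$. Choose $\theta$ as in \eqref{tune}. If $\sigma N\lesssim1$, then $t\le t_*$, $n\approx N$ and $\Delta/\delta\lesssim\sigma N^2$. Theorem \ref{T3} gives, for $\kappa=\omega$ and for $\kappa=\omega^2$,
\begin{equation}\label{low}
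\omega+\cE^*\gtrsim\frac{\kappa N^{-1/2}}{\sigma N^2+\kappa^2N^{-2}} .
\end{equation}

Suppose that $|\rho|\ge\omega^2\delta^3$. If $\sigma\ge1$, then $\Psi(\kappa)\lesssim\omega$ and there is nothing to prove. Otherwise take $N=\max\{N_0,c_2(\kappa^2/\sigma)^{1/4}\}$. Since $\kappa^2/\sigma\lesssim\delta^{-4}$, this is admissible for a small constant $c_2$. Also $\sigma N\lesssim1$. The right side of \eqref{low} is then $\approx\Psi(\kappa)$, which proves \eqref{law}.

If $|\rho|<\omega^2\delta^3$, take $\kappa=\omega$ and $N=t_0/(2\delta)$ in \eqref{low}. This gives $\cE^*\gtrsim\omega^{-1}\delta^{-3/2}$.

\emph{The criterion.} Where $|\rho|<\omega^2\delta^3$, both $\cE^*$ and $\omega/\sigma$ tend to infinity. Elsewhere we use \eqref{law} and
\[
\min\{\omega/\sigma,(\omega/\sigma)^{3/8}\}\lesssim\Psi(\omega)+\Psi(\omega^2)\lesssim\omega/\sigma .
\]
So $\cE^*\to\infty$ if and only if \eqref{iff} holds.
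\end{proof}

\begin{rem}\label{sharp}
Let $\omega=1$ and let $\eta(\delta)\to0$. Then \eqref{law} fails in the range $|\rho|\ge\eta(\delta)\delta^3$.

To see this, fix a large $K$. Since $k\to\infty$ as $t\to\frac12$, \eqref{FP} provides, for large $M$ and small $\delta$, at least $K/\delta$ distinct eigenvalues in $\Lambda_+\cap\cT_M\cap[\frac14,\frac12]$. By Bessel's inequality and Lemma \ref{basic}(a),(c), the corresponding numbers $\gamma$ have sum at most
\[
C\max_\Bd\|\cR_\omega(1-\cR_\omega)f_\Bd\|^2\le C'\delta^2,
\]
with $C'$ independent of $K$ and $M$. So one of them satisfies $c_M\delta^3\le\gamma\le C'\delta^3/K$.

Take $\rho=-\gamma$ and $\theta$ as in \eqref{tune}. Since $\max_\Bd|\la f_\Bd,\phi\ra|\ge2\sqrt\gamma$, formula \eqref{BW} and Lemma \ref{ext} give, for small $\delta$,
\[
\cE^*\ge c|\rho|^{-1/2}\ge c'K^{1/8}\sigma^{-3/8},
\]
with $c'$ independent of $K$. As $K$ is arbitrary, this is incompatible with \eqref{law}.
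\end{rem}

\end{document}
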